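\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Value}{\mathsf{Value}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\MAXSAT}{\mbox{\rm MAX 2-SAT}}

\begin{document}

\title{Tight approximability of MAX 2-SAT,\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brakensiek, Huang and Zwick proved Austrin's \emph{Simplicity Conjecture}: the MAX 2-SAT algorithm of Lewin, Livnat and Zwick (LLZ), with its best parameter, performs worst on configurations that have two equal biases and a tight triangle inequality. Its ratio $\beta^*\approx 0.94016567$ is therefore optimal under the Unique Games Conjecture (UGC). Their proof relies on two exhaustive searches in interval arithmetic. We give a short proof that can be checked entirely by hand. It applies three derivative tests at a worst configuration and uses one classical estimate for the normal distribution. No numerical value of the normal distribution function is needed, and neither is the location of the worst configuration.
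\end{abstract}

\section{Introduction}

In the \MAXSAT\ problem we are given weighted clauses with at most two literals each, and we seek an assignment that satisfies as much weight as possible. Goemans and Williamson~\cite{GW95} showed how to approximate it by rounding a semidefinite program (SDP). Feige and Goemans~\cite{FG95} strengthened the program with triangle inequalities, and Lewin, Livnat and Zwick~\cite{LLZ02} found the threshold rounding now known as the LLZ algorithm. In its present form this algorithm has a single parameter~$\beta$.

The algorithm is analyzed one clause at a time. A clause is described by a \emph{configuration}, a triple $(b_1,b_2,b_{12})$ of inner products of SDP vectors. Austrin~\cite{Austrin07} singled out the \emph{simple} configurations $(b,b,-1+2|b|)$. He proved that, under Khot's Unique Games Conjecture~\cite{Khot02}, it is NP-hard to beat the ratio $\beta^*\approx0.94016567$ that the algorithm achieves on them, and he conjectured that no other configuration is worse. Sj\"ogren~\cite{Sjogren09} certified a ratio of at least $0.94016$ by computer. Brakensiek, Huang and Zwick~\cite{BHZ24} then proved the conjecture, again with computer assistance, and asked whether the computational parts of their proof could be replaced by analysis.

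\subsection{Our results}

We replace all the computation in the proof of the conjecture. Let $\Value(\theta)$ be the SDP value of a configuration $\theta$, let $\Prob_\beta(\theta)$ be the probability that the LLZ algorithm satisfies the clause, and put
\[ f_\beta(\theta)=\Prob_\beta(\theta)-\beta\cdot\Value(\theta)\;. \]
Austrin's constant $\beta^*$ is the value of $\beta$ at which the minimum of $f_\beta$ over the simple configurations is zero. The following is the main theorem of~\cite{BHZ24} (Theorem~3.2 there).

\begin{theorem}\label{thm:main}
The minimum of $f_{\beta^*}$ over all feasible configurations is $0$. It is attained only on simple configurations.
\end{theorem}

Thus the LLZ algorithm with parameter $\beta^*$ has ratio $\beta^*$, which matches Austrin's hardness result. We obtain Theorem~\ref{thm:main} from a statement that holds for every $\beta\in[0.9,1)$, so all we need to know about $\beta^*$ is that it lies in this interval. That too is checked by hand, in Appendix~\ref{app:beta}.

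\subsection{Techniques}

We take a configuration that minimizes $f_\beta$ and ask how it could be perturbed. A standard correlation inequality shows that the two Gaussians used in the rounding are negatively correlated. Decreasing the larger bias shows that the biases stay away from $\pm1$. Moving the biases towards each other shows that they are equal. Finally, a second derivative shows that a triangle inequality is tight. The last two tests both reduce to the same inequality in one variable, Lemma~\ref{lem:key}, which says that the threshold grows quickly enough with the bias.

\subsection{Comparison to the work of Brakensiek, Huang and Zwick}

The proof in~\cite{BHZ24} has three steps. A computer search over all configurations shows that a minimizer lies on one of two faces of the feasible region. A second search locates it to within $10^{-6}$. An analytic argument then shows that, near this location, averaging the two biases does not increase $f_\beta$.

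The function $f_\beta$, its sign symmetry, and the idea of averaging the biases are taken from that paper. Our Step~3 starts from the same derivative as their third step. They bound a Gaussian integral using the smaller of the two endpoint densities, and finish with numerical estimates valid in a small box. We use the geometric mean of the endpoint densities. The correlation then cancels, and what remains splits into one factor for each bias. The argument therefore applies throughout the region left by our Steps~1 and~2, and with Step~4 it makes both searches unnecessary. We use no lemma of~\cite{BHZ24}.

\subsection{Other related work}

Raghavendra~\cite{R08} showed that under UGC an SDP gives the optimal ratio for every constraint satisfaction problem, but his theorem does not identify the ratio or a simple rounding. Theorem~\ref{thm:main} is used in recent work on \MAXSAT\ with bounded degree~\cite{GHLMM26,Ghosh26}. Second derivatives of the bivariate normal distribution with respect to its marginals, as in our Step~4, are also central to the proof of Majority is Stablest by De, Mossel and Neeman~\cite{DMN16}. A proof of UGC has recently been announced~\cite{OpenAI26}. Theorem~\ref{thm:main} does not depend on UGC, which enters only through Austrin's hardness result.

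\subsection*{Organization}

Section~\ref{sec:prelim} fixes the notation and collects the facts we need about Gaussians. Section~\ref{sec:proof} contains the proof. Section~\ref{sec:concl} discusses what remains open, and Appendix~\ref{app:beta} shows that $0.9<\beta^*<1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Configurations}

We encode true by $-1$ and false by $1$. The SDP has a unit vector $\bv_0$ for false and a unit vector $\bv_i$ for each variable. A negated variable gets the negated vector. The rounding below respects negation, so it is enough to consider a clause $x_1\lor x_2$. Its configuration is $\theta=(b_1,b_2,b_{12})$, where $b_i=\bv_0\cdot\bv_i$ are the \emph{biases} and $b_{12}=\bv_1\cdot\bv_2$. A unit clause is the case $\bv_1=\bv_2$. We have
\[ \Value(\theta)=\frac{3-b_1-b_2-b_{12}}{4}\;. \]
A configuration is \emph{feasible} if it satisfies the triangle inequalities
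\begin{equation}\label{eq:triangle}
-1+|b_1+b_2|\;\le\; b_{12}\;\le\; 1-|b_1-b_2|\;.
\end{equation}
These define a tetrahedron, all of whose points are realized by unit vectors. A configuration is \emph{simple} if it equals $(b,b,-1+2|b|)$ for some $b\in[-1,1]$.

Let $w_i=\sqrt{1-b_i^2}$. The \emph{relative pairwise bias} $\rho\in[-1,1]$ is defined by
\[ b_{12}=b_1b_2+\rho w_1w_2\;, \]
with $\rho=0$ if $w_1w_2=0$. When $|b_1|,|b_2|<1$ we may use $(b_1,b_2,\rho)$ as coordinates. The inequalities~\eqref{eq:triangle} become $(1+\sigma_1b_1)(1+\sigma_2b_2)+\sigma_1\sigma_2\rho w_1w_2\ge0$ for $\sigma_1,\sigma_2\in\{-1,1\}$. For $\rho<0$ the two with $\sigma_1\ne\sigma_2$ always hold, and the other two read
\begin{equation}\label{eq:R}
|\rho|\;\le\;R\;\le\;\frac1{|\rho|}\;,\qquad\text{where}\quad R=\sqrt{\frac{(1-b_1)(1-b_2)}{(1+b_1)(1+b_2)}}\;.
\end{equation}

\subsection{Normal random variables}

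Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $X_1,X_2$ be jointly normal, each standard, with correlation $\rho$, and let $P=\Pr[X_1\ge t_1,\,X_2\ge t_2]$. For $|\rho|<1$, write $\varphi_\rho$ for the joint density at $(t_1,t_2)$, and put
\[ y_1=\frac{t_1-\rho t_2}{\sqrt{1-\rho^2}}\;,\qquad y_2=\frac{t_2-\rho t_1}{\sqrt{1-\rho^2}}\;. \]
Conditioning on one of the two variables gives
\begin{gather}
\sqrt{1-\rho^2}\,\varphi_\rho=\varphi(t_1)\varphi(y_2)=\varphi(t_2)\varphi(y_1)\;,\label{eq:density}\\
P=\int_{t_1}^\infty\varphi(z)\,\Phi\Bigl(\frac{\rho z-t_2}{\sqrt{1-\rho^2}}\Bigr)dz\;.\label{eq:integral}
\end{gather}
The partial derivatives of $P$ are
\begin{equation}\label{eq:partials}
\frac{\partial P}{\partial t_1}=-\varphi(t_1)\Phi(-y_2)\;,\qquad
\frac{\partial P}{\partial t_2}=-\varphi(t_2)\Phi(-y_1)\;,\qquad
\frac{\partial P}{\partial\rho}=\varphi_\rho\;,
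\end{equation}
the last being Plackett's identity~\cite{Plackett54}. We also use Gebelein's inequality~\cite{Gebelein41}, which is immediate from the Hermite expansion: for bounded measurable $g,h$,
\begin{equation}\label{eq:gebelein}
\operatorname{Cov}\bigl(g(X_1),h(X_2)\bigr)\le|\rho|\sqrt{\operatorname{Var}g(X_1)\cdot\operatorname{Var}h(X_2)}\;.
\end{equation}

The next estimate is a differential form of P\'olya's inequality $(2\Phi(t)-1)^2\le1-\ee^{-2t^2/\pi}$~\cite{Polya49}. The integral formula in its proof is classical; see~\cite{Owen56}.

\begin{proposition}\label{prop:polya}
If $t>0$ and $m=2\Phi(t)-1$, then $\pi m\varphi(t)\le t(1-m^2)$.
\end{proposition}

\begin{proof}
Let $K(z)=\ee^{-t^2(1+z^2)/2}$. Then
\[ \int_0^1K(z)\,dz=\frac{\pi m\varphi(t)}{t}\qquad\text{and}\qquad \frac4\pi\int_0^1\frac{K(z)}{1+z^2}\,dz=1-m^2\;. \]
The first identity is a change of variable. In the second, both sides equal $1$ at $t=0$ and have derivative $-4m\varphi(t)$ in~$t$. On $[0,1]$ the functions $K(z)$ and $\frac{4}{\pi(1+z^2)}$ are both decreasing, and the latter has integral~$1$. By Chebyshev's integral inequality, $1-m^2\ge\int_0^1K(z)\,dz$.
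\end{proof}

\subsection{The LLZ algorithm}

The algorithm with parameter $\beta\in(0,1]$ uses the threshold function
\[ t(b)=\Phi^{-1}\Bigl(\frac{1+\beta b}{2}\Bigr)\;. \]
Let $\bv_i^\perp=(\bv_i-b_i\bv_0)/w_i$, or a fresh orthogonal unit vector if $w_i=0$. The algorithm draws a standard Gaussian vector $\br$, and sets $x_i=-1$ if $X_i=\bv_i^\perp\cdot\br$ is at least $t_i=t(b_i)$, and $x_i=1$ otherwise. Thus $X_1,X_2$ have correlation $\rho$, and $\Exp[x_i]=\beta b_i$. The quantity $P$ above is the probability that both variables are true.

For $\beta<1$, the function $t$ is odd, and its derivative
\[ t'(b)=\frac{\beta}{2\varphi(t(b))} \]
increases with $|b|$. Let $a(b)=\int_0^1t'(sb)\,ds$, so that $t(b)=a(b)\,b$. Then $a$ is positive, even and increasing in $|b|$, and $a(b)\le t'(b)$. By~\eqref{eq:partials}, for fixed $\rho\in(-1,1)$,
\begin{equation}\label{eq:bias-partials}
\frac{\partial P}{\partial b_1}=-\frac\beta2\,\Phi(-y_2)\;,\qquad\frac{\partial P}{\partial b_2}=-\frac\beta2\,\Phi(-y_1)\;.
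\end{equation}

\section{Every worst configuration is simple}\label{sec:proof}

Fix $\beta\in[0.9,1)$, and write $\delta=1-\beta$ and $f=f_\beta$. We prove the following.

\begin{theorem}\label{thm:general}
If $f(\theta)\le0$ for some feasible configuration $\theta$, then $f$ attains its minimum over the feasible configurations, and every minimizer is simple.
\end{theorem}

After some preparation, we establish four properties of a minimizer, in this order.
\begin{enumerate}
\item Its relative pairwise bias is negative.
\item Its biases satisfy $\beta|b_i|\le1-4\delta$.
\item Its biases are equal.
\item It satisfies $b_{12}=-1+|b_1+b_2|$.
\end{enumerate}
The purpose of the second property is to make the following lemma available.

\begin{lemma}\label{lem:key}
If $\beta|b|\le1-4\delta$, then $a(b)\,t'(b)\,(1-b^2)\ge\pi/3>1$.
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $b>0$. Let $t=t(b)$ and $m=\beta b=2\Phi(t)-1$. By Proposition~\ref{prop:polya},
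\[ a(b)\,t'(b)\,(1-b^2)=\frac{t\,(\beta^2-m^2)}{2m\varphi(t)}\ge\frac\pi2\cdot\frac{\beta^2-m^2}{1-m^2}=\frac\pi2\Bigl(1-\frac{1-\beta^2}{1-m^2}\Bigr)\;. \]
Now $1-\beta^2\le2\delta$, while $1-m^2\ge8\delta(1-2\delta)\ge6\delta$.
\end{proof}

\subsection{Choosing a minimizer}\label{sec:choose}

Let $q=(1-b_1-b_2+b_{12})/4$, which is nonnegative by~\eqref{eq:triangle}. We have
\[ 4\,\Prob_\beta(\theta)=3-\beta(b_1+b_2)-\Exp[x_1x_2]\;,\qquad 4P=1-\beta(b_1+b_2)+\Exp[x_1x_2]\;. \]
This gives two expressions for $f$:
\begin{align}
4f&=3\delta+\beta b_{12}-\Exp[x_1x_2]\;,\label{eq:f1}\\
f&=\delta+\beta q-P\;.\label{eq:f2}
\end{align}
By~\eqref{eq:f1}, $f$ is unchanged if we swap the two biases or negate both. These operations also preserve feasibility and simplicity.

If $f(\theta)\le0$, then~\eqref{eq:f2} gives
\begin{equation}\label{eq:crude}
\delta\;\le\;P\;\le\;\frac{1-\beta b_i}{2}\qquad(i=1,2)\;.
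\end{equation}
Applying this also with both biases negated, we get $|b_i|\le(1-2\delta)/\beta<1$. The feasible configurations obeying this bound form a compact set on which $f$ is continuous. So, under the hypothesis of Theorem~\ref{thm:general}, the minimum is attained.

From now on $\theta$ is a minimizer. By symmetry we may assume that
\[ |b_2|\le b_1<1\;. \]
We have $f(\theta)\le0$. Also $\rho\ne-1$, since otherwise $X_2=-X_1$ and $t_1+t_2\ge0$ would give $P=0$, contrary to~\eqref{eq:crude}.

\subsection{Step 1}

\begin{lemma}\label{lem:step1}
We have $\rho<0$.
\end{lemma}

\begin{proof}
Suppose that $\rho\ge0$. The triangle inequality $b_{12}\le1-b_1+b_2$ gives
\[ \rho w_1w_2\le(1-b_1)(1+b_2)\le w_1^2\;, \]
that is, $\rho w_2/w_1\le1$. We have $\operatorname{Var}x_i=\beta^2w_i^2+1-\beta^2$. As $w_1\le w_2$, it follows that $\operatorname{Var}x_2\le(w_2/w_1)^2\operatorname{Var}x_1$. By~\eqref{eq:gebelein},
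\[ \Exp[x_1x_2]\;\le\;\beta^2b_1b_2+\rho\,\frac{w_2}{w_1}\,(\beta^2w_1^2+1-\beta^2)\;\le\;\beta^2b_{12}+1-\beta^2\;. \]
Then~\eqref{eq:f1} yields $4f\ge3\delta+\beta\delta b_{12}-(1+\beta)\delta\ge2\delta^2>0$, a contradiction.
\end{proof}

Thus $-1<\rho<0$, and $f$ is smooth near $\theta$. Since $b_1+b_2\ge0$, we have $R\le1$ in~\eqref{eq:R}. So the constraint $R\le1/|\rho|$ is strict at $\theta$. The only constraint that can be tight is $|\rho|\le R$, which is equivalent to $q\ge0$.

\subsection{Step 2}

\begin{lemma}\label{lem:step2}
We have $\beta b_1\le1-4\delta$.
\end{lemma}

\begin{proof}
Use the coordinates $(b_1,b_2,\rho)$, in which $4q=(1-b_1)(1-b_2)+\rho w_1w_2$. A small decrease in $b_1$ increases $R$, and so preserves feasibility. Hence $\partial f/\partial b_1\le0$. By~\eqref{eq:bias-partials} and~\eqref{eq:f2}, this means that
\begin{align*}
\Phi(-y_2)\;\le\;-2\,\frac{\partial q}{\partial b_1}
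&=\frac12\Bigl(1-b_2+\frac{b_1\cdot\rho w_1w_2}{1-b_1^2}\Bigr)\\
&=\frac{1-b_2}{2(1+b_1)}+\frac{2b_1}{1+b_1}\cdot\frac{q}{1-b_1}\;\le\;\frac12+\frac{q}{1-b_1}\;.
\end{align*}
Let $p=(1-\beta b_1)/2=\Pr[X_1\ge t_1]$. Since $\rho<0$, the second factor in the integrand of~\eqref{eq:integral} is largest at $z=t_1$, so $P\le p\,\Phi(-y_2)$. By~\eqref{eq:crude}, $p\le2p-\delta=\beta(1-b_1)$. Therefore $P\le p/2+\beta q$, and~\eqref{eq:f2} gives $0\ge f\ge\delta-p/2$. The inequality $p\ge2\delta$ is the claim.
\end{proof}

Lemma~\ref{lem:key} now applies to both biases.

\subsection{Step 3}

\begin{lemma}\label{lem:step3}
We have $b_1=b_2$.
\end{lemma}

\begin{proof}
Suppose that $b_1>b_2$, and consider $(b_1-s,\,b_2+s,\,b_{12})$ for $0\le s\le b_1-b_2$. This segment joins two feasible configurations, so it is feasible. Along it $q$ is constant. By~\eqref{eq:f2}, we reach a contradiction if we show that $dP/ds>0$ at $s=0$. By~\eqref{eq:partials} and~\eqref{eq:bias-partials},
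\begin{equation}\label{eq:dPds}
\frac{dP}{ds}=\frac\beta2\bigl(\Phi(y_1)-\Phi(y_2)\bigr)+\varphi_\rho\,\frac{d\rho}{ds}\;.
\end{equation}

We begin with the second term. Differentiating $\rho=(b_{12}-b_1b_2)/(w_1w_2)$ along the segment gives
\begin{equation}\label{eq:drho}
-\frac{d\rho}{ds}=\frac{b_1-b_2}{w_1w_2}\Bigl(1+\rho\,\frac{1+b_1b_2}{w_1w_2}\Bigr)\;\le\;(1+\rho)\,\frac{b_1-b_2}{w_1w_2}\;,
\end{equation}
because $\rho<0$ and $(1+b_1b_2)^2-w_1^2w_2^2=(b_1+b_2)^2\ge0$.

For the first term, note that $y_1-y_2=(1+\rho)(t_1-t_2)/\sqrt{1-\rho^2}>0$. Since $\log\varphi$ is concave, Jensen's inequality shows that the average of $\varphi$ over $[y_2,y_1]$ is at least $\sqrt{\varphi(y_1)\varphi(y_2)}$. By~\eqref{eq:density}, this geometric mean equals $\sqrt{1-\rho^2}\,\varphi_\rho/\sqrt{\varphi(t_1)\varphi(t_2)}$. Hence
\begin{equation}\label{eq:gain}
\frac\beta2\bigl(\Phi(y_1)-\Phi(y_2)\bigr)\;\ge\;(1+\rho)\,\varphi_\rho\,(t_1-t_2)\sqrt{t'(b_1)\,t'(b_2)}\;.
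\end{equation}
Write $a_i=a(b_i)$. As $b_1\ge|b_2|$, we have $a_1\ge a_2$, and so
\[ t_1-t_2-(b_1-b_2)\sqrt{a_1a_2}=\bigl(\sqrt{a_1}-\sqrt{a_2}\bigr)\bigl(b_1\sqrt{a_1}+b_2\sqrt{a_2}\bigr)\ge0\;. \]
Combining this with \eqref{eq:dPds}, \eqref{eq:drho} and~\eqref{eq:gain}, we obtain
\[ \frac{dP}{ds}\;\ge\;(1+\rho)\,\varphi_\rho\,\frac{b_1-b_2}{w_1w_2}\left(\sqrt{a_1t'(b_1)w_1^2}\,\sqrt{a_2t'(b_2)w_2^2}-1\right)\;, \]
which is positive by Lemma~\ref{lem:key}.
\end{proof}

\subsection{Step 4}

Write $b=b_1=b_2\ge0$.

\begin{lemma}\label{lem:step4}
We have $b_{12}=-1+2b$.
\end{lemma}

\begin{proof}
Otherwise $q>0$, so both inequalities in~\eqref{eq:R} are strict. Then $\theta$ is an unconstrained local minimum of $f$, viewed as a function of the common bias $b$ and of~$\rho$. In these variables $4q=(1-b)^2+\rho(1-b^2)$. The condition $\partial f/\partial\rho=0$ reads
\[ \varphi_\rho=\frac{\beta(1-b^2)}{4}\;. \]
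Let $y=y_1=y_2=(1-\rho)\,t(b)/\sqrt{1-\rho^2}$. By~\eqref{eq:bias-partials} we have $\partial P/\partial b=-\beta\Phi(-y)$. Differentiating again and using~\eqref{eq:density},
\[ \frac{\partial^2P}{\partial b^2}=\beta\varphi(y)\,\frac{(1-\rho)\,t'(b)}{\sqrt{1-\rho^2}}=2(1-\rho)\,\varphi_\rho\,t'(b)^2\;. \]
Since $\partial^2q/\partial b^2=(1-\rho)/2$, at $\theta$ we get
\[ \frac{\partial^2f}{\partial b^2}=\frac{\beta(1-\rho)}{2}\Bigl(1-t'(b)^2(1-b^2)\Bigr)\;. \]
This is negative, by Lemma~\ref{lem:key} and $t'(b)\ge a(b)$, which is impossible at a local minimum.
\end{proof}

\subsection{Wrapping up}

Lemmas~\ref{lem:step3} and~\ref{lem:step4} say that $\theta$ is simple, which proves Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:beta}, $0.9<\beta^*<1$. By the definition of $\beta^*$, the function $f_{\beta^*}$ vanishes on some simple configuration, so Theorem~\ref{thm:general} applies. The minimum over all feasible configurations is therefore attained, and only on simple ones. On those the minimum is~$0$.
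\end{proof}

The Simplicity Conjecture follows. With parameter $\beta^*$, every clause is satisfied with probability at least $\beta^*$ times its SDP value. Equality holds on two simple configurations, with biases $b^*$ and $-b^*$, where $0<b^*<1$ by Section~\ref{sec:choose}. No other parameter does better: increasing $\beta$ raises the thresholds of the first configuration, and decreasing $\beta$ raises those of the second.

Austrin~\cite{Austrin07,Austrin08} proved that under UGC, for every $\eps>0$, it is NP-hard to approximate \MAXSAT\ within $\beta^*+\eps$. Since the SDP can be solved to arbitrary accuracy, $\beta^*$ is the approximability threshold of \MAXSAT\ under UGC.

\section{Concluding remarks and open problems}\label{sec:concl}

The paper~\cite{BHZ24} also determines the thresholds of two restrictions of \MAXSAT, using further computations. We have not reproved those results, but part of one follows from our argument. Their algorithm for Horn clauses is governed by the minimum of $f_1$. Theorem~\ref{thm:general} and Proposition~\ref{prop:beta} show that for $\beta^*\le\beta<1$ the minimum of $f_\beta$ is attained on a simple configuration. Letting $\beta\to1$, the same holds for $f_1$.

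It would be interesting to prove the matching hardness for Horn clauses by hand, and to treat MAX CSP$(\{x\lor y,x,\bar x\})$, where the threshold function is not odd. One may also ask whether the same derivative tests apply to the analogous questions for problems with a cardinality constraint~\cite{AuSt19}.

\appendix

\section{A rough estimate of \texorpdfstring{$\beta^*$}{beta*}}\label{app:beta}

The existence and the numerical value of $\beta^*$ are due to Austrin~\cite{Austrin07,Austrin08}. We prove the little that we use, so that Theorem~\ref{thm:main} rests on no numerical computation. Let
\[ \mu(\beta)=\min_{b\in[-1,1]}f_\beta(b,b,-1+2|b|)\;. \]

\begin{proposition}\label{prop:beta}
The function $\mu$ is continuous and strictly decreasing on $(0,1]$. It has a unique zero $\beta^*$, and $0.9<\beta^*<1$.
\end{proposition}

\begin{proof}
The identities \eqref{eq:f1} and~\eqref{eq:f2} hold for all $\beta\in(0,1]$, so by symmetry we may take $b\in[0,1]$. Then $q=0$ and $\rho=-(1-b)/(1+b)$, and $\mu(\beta)=1-\beta-\max_bP$, with $P$ continuous in $(b,\beta)$. For $b=0$ we have $P=0$. For $b>0$ and $\beta<1$, \eqref{eq:partials} gives $\partial P/\partial\beta=-b\,\Phi(-y_1)\in[-\frac12,0]$, as $y_1=y_2\ge0$. So $\mu$ is continuous and strictly decreasing. Also $\mu(1)<0$, because $P>0$ for $0<b<1$.

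It remains to show that $\mu(0.9)>0$. Let $b>0$ and $t=t(b)$. Write $X_1=\kappa U+\lambda V$ and $X_2=\kappa U-\lambda V$, where $U,V$ are independent standard normal variables, $\kappa=\sqrt{b/(1+b)}$ and $\lambda=1/\sqrt{1+b}$. The density of $|V|$ is at most $\sqrt{2/\pi}$, and $(z-t)_+\le(z_+)^2/(4t)$ for all real $z$. Therefore
\[ P=\Pr\bigl[\lambda|V|\le\kappa U-t\bigr]\le\sqrt{\frac2\pi}\cdot\frac{\Exp[(\kappa U-t)_+]}{\lambda}\le\sqrt{\frac2\pi}\cdot\frac{\kappa^2}{8\lambda t}\le\frac{1}{4\pi\beta}\;, \]
where we used $\kappa^2/\lambda\le b$ and $t\ge t'(0)\,b=\beta b\sqrt{\pi/2}$. For $\beta=0.9$ the right-hand side is less than $0.1$.
\end{proof}

\end{document}
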